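# A logarithmic correction to the ω⁴ law for bosonic excitations in disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study harmonic excitations about the ground state of XY spins in a random pinning potential, for which the density of frequencies is expected to vanish as $\omega^4$. We prove that $\rho(\omega)=A\omega^4+B\omega^6\ln(1/\omega)+O(\omega^6)$, with $A$ and $B$ positive and an error uniform in the system size. The result holds for chains at any coupling strength and in every dimension at weak coupling, with or without frustration. The logarithm comes from minima at which the energy is nearly flat through fifth order.

---

The quadratic Hamiltonian for vibrations or spin waves in a disordered system comes from expanding a random energy about its minimum, and its matrix elements carry correlations from that minimisation. When there are no Goldstone modes, these correlations are believed to give a density of frequencies $\rho(\omega)\sim\omega^4$. Our purpose is to find the term that follows this one, and to establish both terms rigorously for an extended system.

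The quartic law was obtained for one anharmonic coordinate by Il'in, Karpov and Parshin [1], and for pinned density waves by Aleiner and Ruzin [2] and by Fogler [3]. Gurarie and Chalker [4,5] argued that it is generic, and derived it for the random field XY chain through a mapping to a chiral problem. It has since been found in simulations of glasses [6] and spin glasses [7], and in mean-field models [8]. A related mechanism gives the $-7/2$ tail in Burgers turbulence [9]. The treatments of extended systems in [2–5] are heuristic and concern the leading power. In [5], anharmonicities beyond the quartic are expected to change only its prefactor. We confirm this, and show that they make the next order singular. We know of no earlier determination of that order.

Take angles $\phi_i$ with conjugate momenta $\Pi_i$ on a periodic cubic lattice of $L^d$ sites, $L\ge3$. The Hamiltonian is $\frac12\sum_i\Pi_i^2+U$, with

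$$
U=-\sum_{\langle ij\rangle}J_{ij}\cos(\phi_i-\phi_j)+\sum_iV_i(\phi_i),\qquad
V_i(\phi)=\sum_{n=1}^{n_*}(\xi_{in}\cos n\phi+\xi'_{in}\sin n\phi). \tag{1}
$$

Here $n_*\ge3$, and the amplitudes are independent centred Gaussians with positive variances depending only on $n$. The $J_{ij}$ are independent of them and of each other, identically distributed, and satisfy $|J_{ij}|\le J$. They may be constant or random in sign. The squared frequencies are the eigenvalues $\lambda$ of the Hessian $\mathcal H$ of $U$ at its global minimum, and $\rho(\omega)$ is the average density of frequencies per site.

**Theorem.** *Let $d=1$ with $J$ arbitrary, or let $d\ge2$ with $J$ sufficiently small. There are constants $C,\omega_0>0$ independent of $L$, and numbers $A,B\in[C^{-1},C]$, such that*

$$
\bigl|\rho(\omega)-A\omega^4-B\omega^6\ln(1/\omega)\bigr|\le C\omega^6,\qquad 0<\omega\le\omega_0 . \tag{2}
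$$

Expressions for $A$ and $B$ are given in Eq. (23). They may depend on $L$, but the uniformity implies that every weak limit of $\rho$ as $L\to\infty$ has the form (2). Below, $C$ denotes varying constants independent of $L$. We write $\|V\|$ for the $C^7$ norm, $\langle\cdot\rangle$ for the disorder average and $\mathcal H[u]=u\cdot\mathcal Hu$.

A single coordinate shows where the logarithm comes from. Let its energy, measured from the global minimum, be $s^2Q(s)$ with $Q=k+as+bs^2+cs^3+s^4\ge0$. Then
$$
Q=(s^2+p_1s+r_1)(s^2+p_2s+r_2),\qquad p_i^2\le4r_i .
$$
The Jacobian of this factorisation is $(r_1-r_2)^2+(p_1-p_2)(p_1r_2-p_2r_1)$. Integrating over $p_1,p_2$ at fixed $k=r_1r_2$, the volume available to $(a,b,c)$ is

$$
8\sqrt k\int\frac{dr_1}{r_1}\Bigl(r_1^2+\frac{k^2}{r_1^2}+\frac23k\Bigr), \tag{3}
$$

with cutoffs $k\lesssim r_1\lesssim1$. The first two terms give the factor $\sqrt k$ responsible for the quartic law. The third gives $\frac{16}3k^{3/2}\ln(1/k)$. It accumulates over all scales near $a=b=c=0$, the butterfly or $A_5$ singularity [10].

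This argument is only a guide. In an extended system the energy for one coordinate has cusps where other spins rearrange. Its Taylor coefficients are also large whenever a second soft mode is nearby. Either effect might overwhelm a correction as small as that in Eq. (2). We therefore derive an exact formula for $\rho$, extend Eq. (3) to energies that are not smooth, and bound the probability of irregular environments.

We begin with some estimates on linear response. Almost surely the minimum of $U$ is unique, because the minimal energy is concave in the first-harmonic amplitudes and hence differentiable almost everywhere. It is non-degenerate by Sard's theorem. For a set $S$ of sites, let $U_S(x)$ be the minimum of $U$ at fixed $\phi_S=x$. The Rice formula [11], which here is the coarea formula in finitely many amplitudes, states that for any observable $\Xi\ge0$

$$
\langle\Xi\rangle=\int dx\,\Bigl\langle\Xi\;\delta(\nabla U_S(x))\,\det\nabla^2U_S(x)\;\mathbf 1\{x\text{ minimises }U_S\}\Bigr\rangle . \tag{4}
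$$

The integral runs over those $x$ at which the constrained minimum is unique and non-degenerate. All of this applies also to the *pinned system*, in which $\phi_0=0$.

For the pinned system and a set $\Lambda$ not containing the origin, write $G^\Lambda(\lambda)=(\mathcal H_\Lambda-\lambda)^{-1}$ and $G^\Lambda=G^\Lambda(0)$. We omit $\Lambda$ when it contains all other sites. In Eq. (4), fix $x$ and the disorder outside $S$. Then $\mathcal H$ is fixed apart from the diagonal terms $V_j''(x_j)$, $j\in S$. These are independent Gaussians, independent also of the $V'_j(x_j)$.

By Hadamard's inequality, the determinant is at most $\prod_{j\in S}(G^{\Lambda_j}_{jj})^{-1}$ for any sets with $\Lambda_j\cap S=\{j\}$. Each factor is $V_j''$ minus a fixed number $z$, and $\langle(V''-z)_+^{1-q}\rangle$ is bounded in $z$ for $1\le q<2$. So $\langle\prod_j(G^{\Lambda_j}_{jj})^q\rangle\le C_q^{|S|}$. Bounding norms by traces, we obtain for disjoint sets

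$$
\langle G_{jj}^q\rangle\le C_q,\qquad
\Bigl\langle\prod_{l=1}^m\|G^{\Lambda_l}\|^q\Bigr\rangle\le\prod_{l=1}^mC_q|\Lambda_l|^q . \tag{5}
$$

Alternatively, bound the determinant by $\prod_j(|V_j''|+2dJ)$. Suppose that each site $i_l\in\Lambda_l$ belongs to none of the later sets. Integrating successively over $V''_{i_1},V''_{i_2},\dots$ gives, for real $\lambda$,

$$
\Bigl\langle\prod_{l=1}^m|G^{\Lambda_l}_{i_li_l}(\lambda)|^{1/2}\Bigr\rangle\le C^m . \tag{6}
$$

Under the hypotheses of the theorem, these bounds imply that for some $\lambda_0>0$ and all $\Lambda$

$$
\bigl\langle\min(1,|G^\Lambda_{ij}(\lambda)|)\bigr\rangle\le Ce^{-|i-j|/C},\qquad0\le\lambda\le\lambda_0 . \tag{7}
$$

At weak coupling we use the fractional moment method [12]. Expand $G^\Lambda_{ij}$ in self-avoiding paths, deleting each site once it has been visited. Eq. (6), whose constant is uniform for $J\le1$, then gives $\langle|G^\Lambda_{ij}|^{1/2}\rangle\le C\sum_{n\ge|i-j|}(2dC\sqrt J)^n$.

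For $d=1$ and arbitrary $J$, we may take $\Lambda$ to be an interval ending at a site $p$. The expansion then has only one path. Divide it into $n$ blocks of $\ell$ sites and a remainder. Apart from couplings, a block $[i',j']$ contributes $G^{[i',p]}_{i'j'}$. This is a product of $\ell$ diagonal factors, and it also equals
$$
-G^{[i',j'-1]}_{i',j'-1}\,\mathcal H_{j'-1,j'}\,G^{[i',p]}_{j'j'} .
$$
Call the block good if $\|G^{[i',j'-1]}(0)\|\le\ell^{7/4}$, and use the second form for good blocks. For $\lambda\le\frac12\ell^{-7/4}$, conjugation by an exponential weight [13] bounds its first factor by $C\ell^{7/4}\exp(-\ell^{1/8}/C)$.

By Eq. (5) with $q=15/8$, any $m$ given blocks are all bad with probability at most $(C\ell^{-1.4})^m$. For large $\ell$, more than $n/\ell$ blocks are therefore bad with probability at most $e^{-n/\ell}$. Otherwise, if $n\ge\ell$, there remain at most $4n$ diagonal factors. By Eq. (6), their product with the couplings is below $C^n$ for all $2^n$ patterns of blocks, except with probability $2^{-n}$. This $C$ is independent of $\ell$, so a large fixed $\ell$ gives $|G^\Lambda_{ij}|\le e^{-n}$. This proves Eq. (7).

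We next derive the exact formula, using the constrained energy introduced for chains by Feigel'man [14] and employed in [3,4]. Let $v$ consist of the first three harmonics of $V_0$, and call all other disorder the *environment*. From now on $V_0$ denotes the remaining harmonics. Let $F(x)$ be the minimum of $U_0=U-v$ at $\phi_0=x$, and let $\phi^*$ be the minimiser at $x=0$. With $s=\tan(x/2)$, write

$$
\begin{aligned}
(1+s^2)^3[v(x)-v(0)]&=\sum_{n=1}^6y_ns^n,\\
\hat F(s)\equiv(1+s^2)^3[F(x)-F(0)]&=\sum_{n=1}^6f_ns^n+s^6h(s).
\end{aligned} \tag{8}
$$

The map $v\mapsto y$ is a linear bijection, so $y$ has a non-degenerate Gaussian density $\gamma$. The $f_n$ are Taylor coefficients. The function $h$ is continuous, vanishes at zero and has a finite limit at infinity.

The point $x=0$ is a global minimum of $F+v$ precisely when $y+f=(0,k,a,b,c,\zeta)$ with

$$
Q(s)\equiv k+as+bs^2+cs^3+(\zeta+h(s))s^4\ge0\quad\text{for all }s. \tag{9}
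$$

Its curvature is then $\kappa=k/2$. Put $\chi(k,a,b,c,\zeta)=\gamma(y)$ and

$$
g(k)=\int\chi\,\mathbf 1\{Q\ge0\}\,da\,db\,dc\,d\zeta . \tag{10}
$$

The distribution of the disorder is invariant under a global rotation of the angles. So in Eq. (4) with $S=\{0\}$ we may set $x=0$ and multiply by $2\pi$. Since $v'(0)=y_1/2$, the resulting measure on curvatures is $8\pi\kappa\,g(2\kappa)\,d\kappa$, averaged over the environment.

To pass from curvatures to eigenvalues, let $\psi^\lambda$ satisfy $\psi^\lambda_0=1$ and solve $(\mathcal H-\lambda)\psi^\lambda=0$ away from the origin. It depends only on the environment, and $\mathcal H\psi^0$ equals $\kappa$ at the origin and zero elsewhere. Hence $\psi^\lambda$ is an eigenvector exactly when
$$
\kappa=\mu(\lambda)\equiv\lambda\,\psi^0\cdot\psi^\lambda ,
$$
and first-order perturbation theory gives $\mu'(\lambda)=\|\psi^\lambda\|_2^2$. An eigenvector that is non-zero at the origin can share its eigenvalue with the pinned matrix for only finitely many $\kappa$. Such cases have probability zero, and it follows that the spectrum is almost surely simple.

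We assign each eigenvector to the sites where it is large, using the weight
$$
w(\psi)=\frac{(|\psi_0|-\|\psi\|_\infty/K_0)_+}{\sum_j(|\psi_j|-\|\psi\|_\infty/K_0)_+},
$$
where $K_0\ge2$ is a constant chosen later. The lattice translates of $w$ sum to one, so the density of eigenvalues per site is

$$
p(\lambda)=8\pi\bigl\langle w(\psi^\lambda)\,\|\psi^\lambda\|_2^2\;\mu\,g(2\mu)\bigr\rangle,\qquad\rho(\omega)=2\omega\,p(\omega^2). \tag{11}
$$

Turning to $g(k)$, we need a version of Eq. (3) that assumes no smoothness of $h$. Define the *regularity radius* $r$ as the largest number in $(0,1]$ such that

$$
|f_6|\le r^{-2},\qquad|h(s)|\le r^{-5/2}|s|^{1/2}\quad\text{for }|s|\le r. \tag{12}
$$

**Lemma 1.** *In Eq. (10), let $\chi$ be any function with $C^2$ norm at most one. Suppose that, for some $K\ge1$, its support has diameter at most $K$ and lies in the region $b\le K$, $|\zeta|\le Kr^{-2}$. Then for $0<k\le10^{-6}r^2$*

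$$
k^{-1/2}g(k)=n_0+n_1k\ln(1/k)+O\bigl(K^Ck\,r^{-3}\ln(2/r)\bigr), \tag{13}
$$

*where, with $\zeta_*=\sup(-h)\ge0$,*

$$
n_0=\int4\sqrt b\,\bigl[\chi\,\mathbf 1\{Q\ge0\}\bigr]_{k=a=0}\,db\,dc\,d\zeta,\qquad
n_1=\frac{16}3\int_{\zeta_*}^\infty\zeta^{3/2}\chi(0,0,0,0,\zeta)\,d\zeta .
$$

To prove this, fix $\zeta$ and put $\varphi(s)=(\zeta+h(s))s^2$ and $\Theta=8K/r$. Then $|\varphi|\le\Theta^2s^2/32$ for $|s|\le r$. Values with $\zeta+h(\infty)<0$ contribute to neither side, so we take $\zeta+h(\infty)>0$.

Write $k=\tau^2$ and $a=\pm\tau\alpha$ with $\alpha>0$. The condition $Q\ge0$ becomes $b\ge\beta^\pm$, while $n_0$ results from setting $k=a=0$ in $\chi$ and imposing $b\ge\beta^0$, where

$$
\beta^\pm=\max_s\Bigl[-\frac k{s^2}\mp\frac{\tau\alpha}s-cs-\varphi\Bigr],\qquad
\beta^0=\max\Bigl\{\frac{\alpha^2}4,\ \max_s[-cs-\varphi]\Bigr\}.
$$

Trying $s=\pm\tau$ and $s=\pm r$ shows that only $\alpha\le8K$ contributes. Set $D=\beta^++\beta^--2\beta^0$ and $\bar\alpha=\max(\alpha,20\sqrt{\tau\Theta})$. We first show that

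$$
|\beta^\pm-\beta^0|\le C\tau\Theta,\qquad\int|D|\,dc\le CKk\Theta^3/\bar\alpha, \tag{14}
$$

with $c$ restricted to the support of $\chi$.

Call $s$ *near* if $|s|\le\sigma\equiv\bar\alpha/(100\Theta)$ and *far* otherwise. Count the term $\alpha^2/4$ in $\beta^0$ as near. Define
$$
\Phi(a,c)=\max_{|s|\ge\sigma}[-a/s-cs-\varphi],
$$
and let $s(a,c)$ be a maximiser.

Suppose $|c|\ge4\bar\alpha\Theta$, and put $s_c=\min(r,|c|/4\Theta^2)$. In each of these maximisations, with $|a|\le\tau\alpha$ in $\Phi$, the value at $-s_c\operatorname{sgn}c$ exceeds $|c|s_c/2$. The values at $|s|\le s_c/4$ are smaller than this. Thus all maximisers are far, and satisfy

$$
|s|\ge s_c/4 . \tag{15}
$$

For every $c$, the far parts of $\beta^\pm$ lie within $C\tau\Theta$ of $\Phi(0,c)$. They differ from $\Phi(\pm\tau\alpha,c)$ by at most $k/s(\pm\tau\alpha,c)^2$. By Eq. (15), the integral of this difference obeys the bound in Eq. (14).

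For the second difference of $\Phi$ we have

$$
\Phi(a,c)+\Phi(-a,c)-2\Phi(0,c)=\int_0^a\Bigl[\frac1{s(-a',c)}-\frac1{s(a',c)}\Bigr]da' . \tag{16}
$$

We use a monotone comparison of maximisers [15]. If the difference quotients of $-a/s$ between the points concerned lie strictly between $m_-$ and $m_+$, then

$$
s(0,c-m_-)\le s(a,c)\le s(0,c-m_+). \tag{17}
$$

Each inequality follows by adding the two relations that express maximality. Take $m_\pm=\pm2|a|/\sigma^2$. The function $s(0,c)$ is monotone, and $1/s$ has total variation $4/\sigma$ on the far set. Hence the integral of Eq. (16) over $c$ is at most $Ca^2/\sigma^3$, again in agreement with Eq. (14).

It remains to include the near parts when $|c|\le4\bar\alpha\Theta$. If $\alpha<\bar\alpha$, they are $O(\bar\alpha^2)=O(\tau\Theta)$. Then $|D|\le C\tau\Theta$ on an interval of length $8\bar\alpha\Theta$, which suffices.

If $\alpha=\bar\alpha$, then $|cs+\varphi|\le\alpha^2/16$ for near $s$. The near part of $\beta^0$ is thus $\alpha^2/4$, and the near maximisers for $\beta^\pm$ satisfy $\alpha/8\le\mp\tau/s\le\alpha$. Expanding in $\tau/s$ about $\mp\alpha/2$ gives the near parts

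$$
\alpha^2/4\pm2c\tau/\alpha+O(k\Theta^2/\alpha^2). \tag{18}
$$

The same part, near or far, dominates all three maxima unless $|\Phi(0,c)-\alpha^2/4|\le C\tau\Theta$. This *transition set* has length at most $C\tau\Theta/\sigma$, because $\Phi(0,c)$ is convex with slopes of modulus at least $\sigma$. On it, $|D|\le C\tau\Theta$. This completes the proof of Eq. (14).

Now expand $\int_\beta^\infty\chi\,db$ in $k$, $a$ and $\beta$. The terms linear in $a$ cancel between the two signs, leaving

$$
k^{-1/2}g(k)-n_0=-\int d\zeta\int_0^{8K}d\alpha\int dc\;\chi(0,0,\beta^0,c,\zeta)\,D+O(K^Ck/r^2). \tag{19}
$$

To extract the logarithm, put $\eta=\min(1,|\zeta-\zeta_*|)$ and $\varepsilon=\alpha^{1/2}+\tau/\alpha^2$. Let $Z$ denote fixed powers of $\Theta/\eta$. We claim that if $\varepsilon\le\varepsilon_0$, a sufficiently high power of $\eta/\Theta$, then

$$
\int\chi D\,dc=-\frac k\alpha\Bigl[\frac{64}3\,\zeta^{3/2}\chi(0,0,0,0,\zeta)\,\mathbf 1\{\zeta>\zeta_*\}+O(Z\varepsilon^{1/15})\Bigr]. \tag{20}
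$$

If $\zeta<\zeta_*$, Eq. (12) provides a point with $|s|\ge1/Z$ and $\varphi(s)\le-\eta s^2/2$. Trying this point for small $|c|$, and using Eq. (15) otherwise, shows that all maximisers have $|s|\ge1/Z$. The far estimates then give $\int|D|\,dc\le Zk$, which proves Eq. (20) in this case.

If $\zeta>\zeta_*$, measure $s$ and $c$ in units of $\alpha$, and $\tau$ and $\beta$ in units of $\alpha^2$. In these units $\alpha=1$ and $\tau\le\varepsilon$, and the prefactor in Eq. (20) is $\tau^2$. By Eq. (15) and the far estimates, the range $|c|>\varepsilon^{-1/10}$ contributes $O(Z\tau^2\varepsilon^{1/10})$.

On the remaining range, $\varphi\ge\eta s^2$ confines the maximisers to $|s|\le Z\varepsilon^{-1/10}$. There $\chi$ may be replaced by $\chi(0,0,0,0,\zeta)$ with error $O(Z\varepsilon)$. The function maximised over far $s$ is $-cs-\zeta s^2+O(Z\varepsilon^{3/4})$. So the near part dominates for $c^2<\zeta$ and the far part for $c^2>\zeta$, up to a shift $O(Z\varepsilon^{3/4})$ of the boundary. In the far range all maximisers equal $-c/2\zeta+O(Z\varepsilon^{1/3})$. There are four contributions to $\int D\,dc$, each given up to $O(Z\tau^2\varepsilon^{1/15})$.

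(i) Carried one order further, Eq. (18) reads $\frac14\pm2c\tau+4(c^2-\zeta)\tau^2$. The near range therefore gives $-\frac{32}3\zeta^{3/2}\tau^2$.

(ii) In the far range, the terms $-k/s^2$ give $-2\tau^2\int_{c^2>\zeta}(2\zeta/c)^2dc=-16\zeta^{3/2}\tau^2$.

(iii) For Eq. (16), put $z(c)=1/s(0,c)=-2\zeta/c+O(Z\varepsilon^{1/3})$. Cut the far range into intervals of length about $\varepsilon^{1/6}$. On each, Eq. (17) holds with constants $m_\pm=az^2\pm|a|Z\varepsilon^{1/6}$. Integrating the shifted monotone function $z$ gives
$$
\int[1/s(a,c)-z(c)]\,dc=-a\int z^2dz,
$$
with error $O(|a|Z\varepsilon^{1/3})$ per interval. There are $O(\varepsilon^{-4/15})$ intervals, and $z$ runs over $|z|<2\sqrt\zeta$. The contribution is thus $+\frac{16}3\zeta^{3/2}\tau^2$.

(iv) The transition set has length $O(Z\tau)$. On it $2\zeta/c$ is close to $2c$, so the near and far parts both shift by $\pm2c\tau+O(Z\tau\varepsilon^{1/3})$. Its contribution is within the error.

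The sum is $-\frac{64}3\zeta^{3/2}\tau^2$, which proves Eq. (20). Over the range $\varepsilon\le\varepsilon_0$ we have $\int d\alpha/\alpha=\frac14\ln(1/k)+O(\ln(1/\varepsilon_0))$, even if that range is empty. The error in Eq. (20) integrates to $O(k)$. Outside this range, Eq. (14) gives $O(Kk\Theta^3\ln(1/\varepsilon_0))$. Since $\ln(1/\eta)$ is integrable in $\zeta$, Lemma 1 follows. Its coefficient $16/3$ agrees with the independent calculation in Eq. (3).

To average Eq. (13) we need a finite moment of $1/r$ beyond the third. This is obtained by using the constraint that the environment supports a soft global minimum. For $K\ge1$ and $0<t\le1$, let $\mathcal S(K,t)$ be the event that $\|\psi^0\|_\infty\le K$ and that some $v$ with $|y|\le K$ makes $x=0$ a global minimum of $F+v$ with $\kappa\le Kt^2$.

**Lemma 2.** *Uniformly in $L$,*
$$
\Pr(\mathcal S(K,t),\,r<t)\le CK^Ct^{7/2},
$$
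*and $\Pr(\mathcal S(K,1),\,r<t)\to0$ as $t\to0$.*

We prove this by approximating $F$ at each scale $\ell\le t$. Put $\theta=\ell/t$ and $R=\ell^{-\delta}$. Assume that $R$ exceeds both $K$ and a constant depending on $\delta$. In this proof the exponents in powers $R^C$ depend only on $d$, so that $\delta$ can be chosen at the end to make $R^C\le\ell^{-0.01}$.

Let $\Lambda$ be the cube $|j|\le R$, or the whole lattice if $L\le4R$. Let $\tilde\psi$ be the restriction of $\psi^0$ to $\Lambda$, and put $\lambda_1=\min(1,\|G^{\Lambda\setminus0}\|^{-1})$. We impose three conditions.

(a) $\|V_j\|\le R$ in $\Lambda$, and $|\psi^0_j|\le e^{-\sqrt R}$ for $|j|\ge R/2$.

(b) If $L>4R$, fix $m=\lceil5/\delta\rceil$ disjoint cubic shells of width about $R/3m$, surrounding the origin in the interior of $\Lambda$. One of them, $\Sigma$, has $\|G^\Sigma\|\le R^{d+1}$ and $|G^\Sigma_{ij}|\le\exp(-R^{1/3})$ for $|i-j|\ge\sqrt R$.

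(c) $\lambda_1\ge R^{C_0}t^2\theta^{1/20}$, with $C_0$ sufficiently large.

By Eq. (7), and Eq. (5) with $q=1$, conditions (a) and (b) fail with probability $O(\ell^5)$. By Eq. (5) with $q=15/8$, condition (c) fails with probability at most $R^Ct^{15/4}\theta^{1/20}$.

On $\mathcal S(K,t)$ choose an admissible $v$. Then $\mathcal E(u)\equiv U(\phi^*+u)-U(\phi^*)\ge0$ for all $u$. Applying this along a line, with a fourth-order Taylor bound, gives

$$
|D^3\mathcal E(0)[u,u,u]|^2\le C\,\mathcal H[u]\sum_j(K+\|V_j\|)u_j^4 . \tag{21}
$$

By (a), $\mathcal H[\tilde\psi]\le R^Ct^2$. So for $|x|\le2\ell$ both $\mathcal E(x\tilde\psi)$ and its cubic Taylor polynomial are bounded by $\Omega\equiv R^Ct^2\ell^2$. Let $u$ minimise $\mathcal E$ subject to $u_0=x$. Then $\mathcal E(u)\le\Omega$.

We first show that $u$ is unlikely to involve a rearrangement in $\Lambda$. Put $\Delta=R^{-2d-4}\sqrt{\lambda_1}$, which exceeds $2\ell$ by (c). Let $T$ be the cubic Taylor polynomial of $U_0(\phi^*+x\tilde\psi)-U_0(\phi^*)$. For $j\in\Lambda\setminus0$ define
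$$
E_j=\min\bigl\{U_0(\phi)-U_0(\phi^*)-T(\phi_0):\ |\phi_0|\le2\ell,\ |\phi_j-\phi_j^*|\ge\Delta\bigr\},
$$
with distances measured on the circle. This depends only on the environment. If $|u_j|\ge\Delta$ for some $|x|\le2\ell$, then $|E_j|\le C\Omega$.

Now add $\vartheta[1-\cos(\phi_j-\phi^*_j)]^2$ to $V_j$, with $\vartheta>0$. Up to a constant, this changes only the first two harmonics. It leaves $\phi^*$, $\mathcal H$, $T$ and $\Delta$ unchanged, and raises $E_j$ by at least $\vartheta\Delta^4/C$.

Apply Eq. (4) at site $j$ of the pinned system, and condition on $\phi_j^*$ and on the disorder modulo this direction. The coordinate along the direction is then a Gaussian restricted to a half-line. Its density is at most $CR$ wherever $\|V_j\|\le R$. The probability that $\|V_j\|\le R$ and $|E_j|\le C\Omega$ for some $j$ is therefore at most
$$
R^C\langle\min(1,\Omega/\lambda_1^2)\rangle\le R^C(t\ell)^{15/8},
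$$
by Eq. (5). Excluding this event, we have $|u_j|<\Delta$ throughout $\Lambda$.

Next we remove the region outside $\Lambda$, if there is one. On $\Sigma$, stationarity gives $|(\mathcal Hu)_i|\le CR\max_{|j-i|\le1}u_j^2$. Let $a_n$ be the maximum of $|u|$ at depth at least $2n\sqrt R$ inside $\Sigma$. Applying $G^\Sigma$ and using (b) gives
$$
a_{n+1}\le R^C\exp(-R^{1/3})+a_n/R .
$$
Hence $|u|\le\ell^{100}$ in the middle of the shell. Cut $u$ there and let $u'$ be the inner part. The outer part has non-negative energy, so $\mathcal E(u')\le\mathcal E(u)+\ell^{50}$. If $L\le4R$, take $u'=u$.

Finally we place $u'$ on a smooth branch. For vectors supported in $\Lambda$, introduce the norm
$$
\|u\|_*^2=\|u\|_2^2/\lambda_1+\mathcal H[u]/\lambda_1^2 .
$$
In this norm the derivatives of $\mathcal E/\lambda_1^2$ of orders two to seven are bounded by $R^C$ on the unit ball. For the third derivative at zero this follows from Eq. (21) and polarisation. For orders four and higher it follows from (a) and $\lambda_1\le1$. On the subspace $u_0=0$, the second derivative at zero is at least $\frac12\|u\|_*^2$.

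Put $\Gamma=\lambda_1^{-1/2}+t/\lambda_1$, so that $\|\tilde\psi\|_*\le R^C\Gamma$. Eq. (21) and the definition of $\lambda_1$ give
$$
\begin{aligned}
\mathcal H[u']&\le4\mathcal E(u')+CR\Delta^2\|u'\|_2^2,\\
\lambda_1\|u'-x\tilde\psi\|_2^2&\le2\mathcal H[u']+2x^2\mathcal H[\tilde\psi].
\end{aligned}
$$
Since $CR\Delta^2\le\lambda_1/R$, these combine to give $\|u'\|_*\le R^C\ell\Gamma$. By (c), $\ell\Gamma\le2R^{-C_0/2}$.

For large $C_0$, both $u'$ and $x\tilde\psi$ thus lie well inside a ball of radius $R^{-C}$ on which $\mathcal E$ is uniformly convex at fixed $u_0$. By the implicit function theorem, the minimum of $\mathcal E$ over this ball at fixed $u_0=x$ is smooth in $x$. Its $n$th derivative, for $n\le7$, is at most
$$
R^C\lambda_1^2\Gamma^n\le R^C\max(1,t^{4-n})\,\theta^{-1/4}.
$$
This minimum lies between $\mathcal E(u)$ and $\mathcal E(u')$. It therefore agrees with $F(x)+v(x)-F(0)-v(0)$ to within $\ell^{50}$.

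Change variable to $s$, expand to sixth order and subtract $\sum y_ns^n$. On $\mathcal S(K,t)$, outside an event of probability $\ell^{-0.01}t^{15/4}\theta^{1/20}$, we obtain a polynomial $T_\ell$ of degree at most six with

$$
\sup_{|s|\le\ell}|\hat F-T_\ell|\le\ell^{6.74}t^{-2.75},\qquad|T_\ell^{(6)}|\le\ell^{-0.26}t^{-1.75}. \tag{22}
$$

Use this at all scales $\ell=2^{-n}t$. The failure probabilities sum to $Ct^{3.74}$. Comparing successive polynomials on their common interval shows that they converge, necessarily to the Taylor polynomial of $\hat F$. It also gives $|f_6|\le Ct^{-2.01}$ and $|h(s)|\le C|s|^{0.74}t^{-2.75}$ for $|s|\le t$.

So $r\ge t^{1.01}$, provided that $t$ is below a constant times $K^{-1/\delta}$. Since $\mathcal S(K,t)$ increases with $t$ and $3.74/1.01>7/2$, the first assertion of Lemma 2 follows. For the second, take $t=1$ in Eq. (22) and start the sequence at a small $\ell$. The failure probability is then $O(\ell^{0.04})$, and otherwise $r$ is bounded below in terms of $\ell$.

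We can now evaluate Eq. (11). Define
$$
X=\sum_j(1+\|V_j\|)\min(1,|\psi_j^0|+|\psi_j^\lambda|),\qquad
Y=\sum_{i,j\ne0}|G_{ij}|\min(1,|\psi^\lambda_j|).
$$
By Eq. (7), every moment of $X$ is bounded. Interpolating between Eqs. (5) and (7) shows that $\langle|G_{ij}|^{7/4}\rangle$ decays exponentially. Hölder's inequality then gives $\langle Y^{3/2}\rangle\le C$.

Split $\gamma$ into smooth non-negative pieces supported in $|y|\le K$, $K=1,2,\dots$, with $C^2$ norms at most $Ce^{-K^2/C}$. The bounds below are polynomial in $K$, so it is enough to treat one piece.

We need two crude estimates. First, if $w(\psi^\lambda)\ne0$ then $\|\psi^\lambda\|_\infty\le K_0$. At a global minimum with $\kappa=\mu$ we have $\mu\le\mathcal H[\psi^\lambda]=\lambda\|\psi^\lambda\|_2^2$. Eq. (21), with $u=\psi^\lambda$, confines $v'''(0)$, and hence $a$, to an interval of length $C\lambda^{1/2}(KX)^C$. The integrand of Eq. (11) is therefore always at most $C\lambda^{3/2}(KX)^C$.

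Second, $F(x)\le U_0(\phi^*+x\psi^0)$, and the two sides agree through third order. Thus $f_4\le CX$ whenever $\|\psi^0\|_\infty\le2K_0$. In that case $n_0\le C(KX)^C$, and Lemma 1 applies with $CKX$ in place of $K$.

Discard the event that $Y>\lambda^{-3/4}$ or $X>\lambda^{-1/4}$, which has probability $O(\lambda^{9/8})$. Away from the origin $\psi^\lambda-\psi^0=\lambda G\psi^\lambda$, so
$$
\|\psi^\lambda-\psi^0\|_1\le\lambda Y\|\psi^\lambda\|_\infty .
$$
If either vector has non-zero weight, both are then bounded by $2K_0$. With $M=\|\psi^0\|_2^2\ge1$, we find
$$
\mu/\lambda=M+O(\lambda Y),\qquad
w(\psi^\lambda)\|\psi^\lambda\|_2^2=w(\psi^0)M+O(\lambda YX^C).
$$

In particular $\mu\le C\lambda^{3/4}$. Hence $g(2\mu)$, $n_0$ and $n_1$ all vanish outside $\mathcal S(K+2K_0,\lambda^{1/3})$. Within this event, Lemma 2 shows that $r<\lambda^{1/3}$ has probability $O(K^C\lambda^{7/6})$, and we discard that case too. On what remains, Lemma 2 bounds the average of $r^{-13/4}$ by $CK^C$.

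Apply Lemma 1 with $k=2\mu$. By Hölder's inequality its remainder contributes $O(\lambda^{5/2})$ to $p(\lambda)$. So does the replacement of $\psi^\lambda$ by $\psi^0$ and of $\mu$ by $\lambda M$.

The crude estimates show that the discarded events contribute $o(\lambda^{5/2})$, both to Eq. (11) and to the $n_0$ term. For the $n_1$ term, note that $n_1\le CK^Cr^{-3}$ and that $w(\psi^0)n_1$ vanishes outside $\mathcal S(K+2K_0,t)$ for every $t$. Lemma 2 therefore bounds its moment of order $13/12$, and the discarded events are again negligible.

Summing over $K$ and setting $\lambda=\omega^2$, we obtain Eq. (2) with

$$
A=16\sqrt2\,\pi\,\bigl\langle w(\psi^0)M^{5/2}n_0\bigr\rangle,\qquad
B=64\sqrt2\,\pi\,\bigl\langle w(\psi^0)M^{7/2}n_1\bigr\rangle . \tag{23}
$$

Here $n_0$ and $n_1$ are formed with the full Gaussian density. The same estimates give $A,B\le C$.

It remains to bound $A$ and $B$ from below. For large $K$, the true ground state has $|y|\le K$ and $\kappa\le K$ with probability at least $\frac12$. By Eq. (4), the environments admitting such a minimum at $x=0$ therefore have probability at least $1/(CK^2)$. Since $\langle\|\psi^0\|_1\rangle\le C$, we can choose $K_0$ so large that at least half of this probability remains on requiring $\|\psi^0\|_1\le K_0/2$ and $\|V_0\|\le K_0$. By the second part of Lemma 2 we may also require $r\ge1/C$.

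On the resulting event, $F(x)-F(0)$ is bounded and $r$ is bounded below, so the $f_n$ and $h$ are bounded. Then $n_1\ge1/C$, because $\zeta_*$ is bounded and $\gamma$ is positive. Also $n_0\ge1/C$, because at $k=a=0$ Eq. (9) holds whenever $b\ge1$, $|c|\le1$ and $\zeta\ge\zeta_*+1$. Finally $w(\psi^0)\ge1/K_0$. This completes the proof of the theorem.

The form and sign of the correction do not depend on the dimension, on frustration or on the variances in Eq. (1), although its amplitude does. One consequence is that a local measurement of the exponent gives
$$
\frac{\omega\rho(\omega)}{\int_0^\omega\rho}=5+\frac{10B}{7A}\,\omega^2\ln(1/\omega)+O(\omega^2),
$$
so that the limiting value is always approached from above.

The restriction to weak coupling for $d\ge2$ enters only through Eq. (7), and Eq. (2) holds wherever that estimate does. The requirement of three harmonics is more essential to the method, since it lets one site supply all six coefficients in Eq. (8). We have not proved Eq. (2) for the single-harmonic chains of [4], or for systems without time-reversal invariance.

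---

[1] M. A. Il'in, V. G. Karpov and D. A. Parshin, Sov. Phys. JETP **65**, 165 (1987).

[2] I. L. Aleiner and I. M. Ruzin, Phys. Rev. Lett. **72**, 1056 (1994).

[3] M. M. Fogler, Phys. Rev. Lett. **88**, 186402 (2002).

[4] V. Gurarie and J. T. Chalker, Phys. Rev. Lett. **89**, 136801 (2002); cond-mat/0204630.

[5] V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003).

[6] E. Lerner and E. Bouchbinder, J. Chem. Phys. **155**, 200901 (2021).

[7] M. Baity-Jesi, V. Martín-Mayor, G. Parisi and S. Perez-Gaviro, Phys. Rev. Lett. **115**, 267205 (2015).

[8] E. Bouchbinder, E. Lerner, C. Rainone, P. Urbani and F. Zamponi, Phys. Rev. B **103**, 174202 (2021); T. Pettinari, E. Lerner and G. Düring, arXiv:2611.27564.

[9] W. E, K. Khanin, A. Mazel and Ya. Sinai, Phys. Rev. Lett. **78**, 1904 (1997).

[10] For the classification of degenerate minima, see I. A. Bogaevsky, math/0204237.

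[11] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] M. V. Feigel'man, Sov. Phys. JETP **52**, 555 (1980).

[15] D. M. Topkis, Oper. Res. **26**, 305 (1978).
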